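\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\les}{\lesssim}
\newcommand{\cb}{{\rm cb}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal H\"ormander--Mikhlin theorems for free products]
{Optimal constants and optimal smoothness in the H\"ormander--Mikhlin theory
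for free groups and amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mei, Ricard and Xu proved that a completely bounded $L_p$-multiplier $m$ on $\Z^d$
induces a completely bounded multiplier on $L_p(\wh\F_\infty)$, acting through the
first $d$ exponents of a reduced word. We show that the best constant in this theorem
is of order $d^{3|1/2-1/p|}$ for every $1<p<\infty$. For maps of the first $d$ letters
in an amalgamated free product of von Neumann algebras, the order is
$d^{\max\{1/2,\,3|1/2-1/p|\}}$ for every $p\ne2$. We also characterize the symbols that
give completely bounded multipliers, and deduce that the critical
H\"ormander--Mikhlin smoothness is $\lceil d/2\rceil\,|1/2-1/p|$, about half of the
Euclidean one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
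%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The H\"ormander--Mikhlin theorem is the standard test for the $L_p$-boundedness of a
Fourier multiplier. Its periodic form concerns symbols $m:\Z^d\to\mathbb C$ whose
discrete differences satisfy
\begin{equation}\label{HM}
 \sup_{|\alpha|\le\ell}\ \sup_{k\in\Z^d}(1+|k|)^{|\alpha|}|\partial^\alpha m(k)|<\infty .
\end{equation}
If $\ell=[d/2]+1$, then the multiplier $T_m$ is bounded on $L_p(\T^d)$ for
$1<p<\infty$. For a single $p$, the critical order of smoothness is $d\theta$ (see
\cite{CT}), where, as everywhere below,
$$\theta=\Big|\frac12-\frac1p\Big| .$$

On free groups, the study of multipliers began with Haagerup \cite{Ha}. Radial
completely bounded multipliers on $L_\infty$ are fully described in \cite{HSS,HMo}. For
$p<\infty$, Mei and Ricard \cite{MR} proved the boundedness of the free Hilbert
transforms, which are not radial. Their method has since been carried to tree-like
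structures and graph products \cite{GPX,LX}. Mei, Ricard and Xu \cite{MRX} built on it
a H\"ormander--Mikhlin theory for free groups, and that theory is our subject.

Let $\wh\G$ be the von Neumann algebra of a discrete group $\G$, and let $\F_\infty$ be
free on $g_1,g_2,\dots$. For $m:\Z^d\to\mathbb C$ and a reduced word
$g=g_{i_1}^{k_1}\cdots g_{i_n}^{k_n}$, put
$$M_m(\lambda(g))=m(k_1,\dots,k_d)\lambda(g)\qquad(k_l=0\text{ for }l>n).$$
By \cite[Theorem 1.1]{MRX}, $M_m$ is completely bounded on $L_p(\wh\F_\infty)$ whenever
$T_m$ is so on $L_p(\T^d)$. This covers \eqref{HM} with $\ell=[d/2]+1$. The proof loses
a constant factor at each letter and then composes $d$ maps, so it gives a constant of
the form $c_p^{d^2}$. The closest quantitative results that we know of concern radial
symbols supported in the ball of radius $d$ of a finitely generated free group.
Following \cite{GPPW}, Arhancet \cite{Ar} placed the largest ratio of their Fourier and
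Schur norms between $d^{2\theta}$ and $d^{3\theta}$. Our first theorem gives the true
order of the constant of \cite{MRX}.

\begin{thm}\label{main1}
Let $1<p<\infty$. For all $d\ge1$ and $m:\Z^d\to\mathbb C$,
$$\|M_m\|_{\cb(L_p(\wh\F_\infty))}\les_p d^{3\theta}\,\|T_m\|_{\cb(L_p(\T^d))}.$$
For every $d$ there is a character $m$ of $\Z^d$ with
$\|M_m\|_{B(L_p(\wh\F_\infty))}\gtrsim d^{3\theta}$.
\end{thm}

The hypothesis on $T_m$ is not necessary. Theorem \ref{char} replaces it by a necessary
and sufficient condition, valid for free powers of any discrete group. This removes the
QWEP assumption made in \cite[Section 5.3]{MRX}, and it shows that about half of the
classical smoothness is enough. For $m:\R^d\to\mathbb C$ and $s>0$, let
$$\|m\|_{(s)}=|m(0)|+\sup_{t>0}\|m(t\,\cdot)\|_{C^s(\{1\le|\zeta|\le4\})},$$
where $C^s$ is the H\"older space.

\begin{thm}\label{main2}
Let $1<p<\infty$. If $s>\lceil d/2\rceil\theta$ and $\|m\|_{(s)}<\infty$, then $M_m$ is
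completely bounded on $L_p(\wh\F_\infty)$. This is false for
$s<\lceil d/2\rceil\theta$. The least $\ell$ for which \eqref{HM} implies the complete
boundedness of $M_m$ for all $1<p<\infty$ is $\ell=\lceil d/4\rceil$.
\end{thm}

Both theorems rest on estimates in an amalgamated free product
$\A=*_{i\in I,\B}\,\A_i$ of finite von Neumann algebras. Let $T_{j,i}$, for
$1\le j\le d$ and $i\in I$, be $\B$-bimodular maps on $L_p(\A_i)$ that send centered
elements to centered elements, and let $T_{j,i}=\Id$ for $j>d$. The map $T^{Ld}$ of
\cite{MRX} fixes $\B$ and acts on reduced words by
$$T^{Ld}(a_1\cdots a_n)=T_{1,i_1}(a_1)\cdots T_{n,i_n}(a_n),\qquad
a_j\in\mathring\A_{i_j}.$$

\begin{thm}\label{main3}
Let $1<p<\infty$, $L\ge1$ and $\kappa=\max\{\frac12,3\theta\}$. Assume that
$\|T_{j,i}\|_{B(L_2(\A_i))}\le1$ and $\|T_{j,i}\|_{\cb(L_p(\A_i))}\le L$ for all $j,i$.
Then
$$\|T^{Ld}\|_{\cb(L_p(\A))}\les_p L\,d^{\kappa}.$$
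For every $p\neq2$ the order $d^\kappa$ is attained, already with $\B=\mathbb C$ and
$L=1$.
\end{thm}

In contrast with \cite[Theorem 1.3]{MRX}, the bound contains $L$ and not $L^d$. Note
that $\kappa$ does not tend to $0$ as $p\to2$. So Theorem \ref{main1} needs a separate
argument for $\frac32<p<3$. We do not determine the dependence of the constants on $p$,
nor the case $s=\lceil d/2\rceil\theta$ of Theorem \ref{main2}.

The proofs have three main ingredients. Section \ref{sob} establishes a Sobolev
inequality with critical exponent $3$, which bounds an element of $\A$ by its Hankel
matrix. Section \ref{amal} gives a length reduction formula that removes $d$ letters at
once, with constants independent of $d$, and derives the estimate of Theorem
\ref{main3}. Section \ref{groups} treats groups, and reaches the remaining values of $p$
in Theorem \ref{main1} by a decoupling in $L_4$. Notation is fixed in Section
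\ref{prel}, and all lower bounds are proved in the appendix.

We write $A\les B$ if $A\le cB$. The constant $c$ depends at most on the Lebesgue
exponents involved, except in the proof of Theorem \ref{main2}, where it may also depend
on $d$ and $s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We refer to \cite{PX} for noncommutative $L_p$-spaces. Let $\tau$ be the trace of $\A$,
let $\E:\A\to\B$ be the conditional expectation, and put $a^\circ=a-\E a$. A
\emph{word} of length $n\ge1$ is a product $x=a_1\cdots a_n$ with
$a_j\in\mathring\A_{i_j}=\A_{i_j}\cap\ker\E$ and $i_j\ne i_{j+1}$. We write
$x_{\le k}=a_1\cdots a_k$ and $x_{>k}=a_{k+1}\cdots a_n$. The words of length $0$ are the
elements $x\in\B$, with $x_{\le0}=x$ and $x_{>0}=1$. Let $\W_n$ be the span of the words
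of length $n$, let $\W=\bigoplus_n\W_n$, and let $P_n$ be the projection onto $\W_n$. We
put $N=\sum_nnP_n$.

As in \cite{JPX} and \cite[Section 3]{MRX}, there is a right $\B$-linear map
$a\mapsto|a\ra$ from $\A$ to the columns over $\B$ such that $|a\ra^*|b\ra=\E(a^*b)$.
With $\la a|=|a^*\ra^*$, we have
\begin{equation}\label{gram}
\Big\|\sum_{\alpha,\beta}|a_\alpha\ra z_{\alpha\beta}\la b_\beta|\Big\|_p
=\Big\|\big[\E(a_\alpha^*a_{\alpha'})\big]^{1/2}\,[z_{\alpha\beta}]\,
\big[\E(b_\beta b_{\beta'}^*)\big]^{1/2}\Big\|_p .
\end{equation}
Maps are applied to matrices entrywise. Since $\mathbb M_n(\A)$ is again an amalgamated
free product, any inequality proved for all $\A$ holds for matrices too. Each
computation below involves finitely many vectors $|a\ra$, which may be taken to be the
columns of the square root of their Gram matrix. Thus finite matrices suffice.

We now define cuts indexed by $c\in\{0,\frac12,1,\frac32,\dots\}$. Let $C_0=\Id$. For a
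word $x$ of length $n$ and an integer $k$, put
$$C_k(x)=|x_{\le k}\ra\,x_{>k}\quad(1\le k\le n),\qquad
C_{k+\frac12}(x)=e_{i_{k+1},1}\ot C_k(x)\quad(0\le k<n),$$
where the $e_{i,j}$ are matrix units, and put $C_c(x)=0$ for $c>n$. The row versions are
$R_c(x)=C_c(x^*)^*$. Clearly $C_kR_k=R_kC_k$. For $x\in\W_n$ and $y\in\W_m$, let
$$\pi_c(x,y)=P_{n+m-2c}(xy).$$

\begin{lemma}\label{prod}
Let $x\in\W_n$ and $y\in\W_m$.
\begin{enumerate}[\rm i)]
\item $R_c(x)C_c(y)=P_{\le n+m-2c}(xy)$.
\item If $d$ is an integer and $n-c>d$, then $C_d\,\pi_c(x,y)=\pi_c(C_dx,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be words and let $k\le\min(n,m)$ be an integer. Write $x=x'x''$ and $y=y'y''$,
with $x''$ and $y'$ of length $k$. Then
\begin{equation}\label{RC}
R_k(x)C_k(y)=x'\,\E(x''y')\,y''.
\end{equation}
Suppose first that the last letter of $x'$ and the first letter of $y''$ come from
different algebras, or that one of them is missing. Then \eqref{RC} has length $n+m-2k$,
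and $R_c(x)C_c(y)=0$ for $c>k$. In the other case, \eqref{RC} equals
$R_{k+1/2}(x)C_{k+1/2}(y)$. Centering the merged letter splits it into a word of length
$n+m-2k-1$ and $R_{k+1}(x)C_{k+1}(y)$.

This proves i). It also shows that $\pi_k(x,y)$ is \eqref{RC} in the first case and $0$
in the second, while $\pi_{k+1/2}(x,y)$ is $0$ in the first case and the centered word
in the second. If $n-c>d$, the word $\pi_c(x,y)$ therefore begins with $x_{\le d}$,
followed by the word $\pi_c(x_{>d},y)$. This is ii).
\end{proof}

For $0<|z|<1$, put $\omega_0(z)=1$, $\omega_c(z)=1-z$ for integers $c>0$, and
$\omega_c(z)=(1-z)/z$ for the other $c$. Summation by parts in Lemma \ref{prod} i) gives
\begin{equation}\label{abel}
z^N(xy)=\sum_c\omega_c(z)\,z^N(R_cx)\,z^N(C_cy),\qquad x,y\in\W.
\end{equation}
For $0<r<1$, let $\Theta_rx$ be the row $\big(\omega_c(r)^{1/2}r^NR_cx\big)_c$. Then
\begin{equation}\label{theta}
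\Theta_r(x)\Theta_r(x)^*=r^N(xx^*).
\end{equation}
In particular, $r^N$ is completely positive. The next lemma is essentially known (see
\cite{HSS,HMo}), but it follows at once from \eqref{abel}.

\begin{lemma}\label{rad}
Let $1\le p\le\infty$. On $L_p(\A)$ we have $\|z^N\|\le|1-z|/(1-|z|)$ and
$\|Nr^N\|\les(1-r)^{-1}$. For $\phi\in C_c^\infty(\R)$, the norms $\|\phi(N/d)\|$,
$d\ge1$, are bounded by a constant depending only on $\phi$.
\end{lemma}

\begin{proof}
We have $|\omega_c(z)|\le\frac{|1-z|}{1-|z|}\,\omega_c(|z|)$. So \eqref{abel},
\eqref{theta} and the Cauchy--Schwarz inequality give
$\|z^N(xy)\|_1\le\frac{|1-z|}{1-|z|}\|x\|_2\|y\|_2$. This is the first estimate for
$p=1$, and duality and interpolation give the other $p$. The second estimate follows
from Cauchy's formula. For the last, write
$\phi(t)=\int\psi(\sigma)e^{-(1+i\sigma)t}d\sigma$ with $\psi$ a Schwartz function, and
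use $\|e^{-(1+i\sigma)N/d}\|\les1+|\sigma|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hankel operators on modules}\label{sob}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Khintchine inequalities of \cite{Bu,PP,RX,JPX} compare a homogeneous polynomial with
the matrices obtained by cutting its words. We collect all these matrices in one
operator. It behaves like a commutator, as in the Fredholm module of Julg and Valette
\cite{JV}, and this makes functional calculus available.

Assume $0\notin I$ and put $\A_0=\B$. For $i\in I\cup\{0\}$, let $e_i$ be the projection
of $L_2(\A)$ onto $L_2(\A_i)$. Let $\cN_i=\la\A,e_i\ra$ be the basic construction, with
trace $\Tr(xe_iy)=\tau(xy)$, and let $\cN=\bigoplus_i\cN_i$. Define
$H=(H_i)_i:\W\to\cN$ on words of length $n$ by
$$H_0(x)=\sum_{k=0}^nx_{\le k}\,e_0\,x_{>k},\qquad
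H_i(x)=\sum_{k:\,i_k=i}x_{\le k}\,e_i\,x_{>k}\quad(i\in I).$$

For $i\in I$, let $\rho_i\in\cN_0$ be the projection onto the closed span of the words
ending in $\A_i$. If the words $v,v'$ do not end in $\A_i$, then the expectation of
$v^*v'$ onto $\A_i$ is $\E(v^*v')$. Hence
$L_2(\A)=\rho_i^\perp L_2(\A)\ot_\B L_2(\A_i)$, and $X\mapsto X\ot1$ is a normal trace
preserving embedding $\iota_i:\rho_i^\perp\cN_0\rho_i^\perp\to\cN_i$. It sends
$ve_0v'^*$ to $ve_iv'^*$. The projections
$$Q_k=P_k\oplus\bigoplus_{i\in I}\iota_i(P_k\rho_i^\perp),\qquad k\ge0,$$
form a partition of unity in $\cN$. If $x$ is a sum of words $w=a_1a_2\cdots$, then
\begin{equation}\label{blocks}
\|Q_kHx\|_p^p=\Big\|\sum_w|w_{\le k}\ra\la w_{>k}|\Big\|_p^p
+\sum_{i\in I}\Big\|\sum_{w:\,i_{k+1}=i}|w_{\le k}\ra\,a_{k+1}\la w_{>k+1}|\Big\|_p^p,
\end{equation}
where words that are too short are omitted. Moreover,
\begin{equation}\label{L2}
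\|Q_kH(x)Q_l\|_2^2=\|P_{k+l}x\|_2^2+\|P_{k+l+1}x\|_2^2 .
\end{equation}

\begin{lemma}\label{Hform}
For $x\in\W$ and $i\in I$,
$$H_0(x)=x-\sum_{j\in I}\rho_jx\rho_j,\qquad
H_i(x)=x-\iota_i(\rho_i^\perp x\rho_i^\perp).$$
\end{lemma}

\begin{proof}
Let $x,y$ be words, with $y$ of length $m$. Then $H_0(x)y=\pi_m(x,y)$. If $m\ge1$, this
word vanishes or does not end in the same algebra as $y$, because $x$ is reduced. The
words $\pi_c(x,y)$ with $c<m$ do end in that algebra. This gives the first formula.

Both sides of the second formula are right $\A_i$-linear. On a word $y$ that does not
end in $\A_i$, the right side gives
$\rho_ixy=\rho_iH_0(x)y=\sum_{k:\,i_k=i}x_{\le k}\E(x_{>k}y)$, which is $H_i(x)y$.
\end{proof}

So $H$ extends to a normal $*$-preserving map $\A\to\cN$ of norm at most $2$. By
Kaplansky's density theorem, \eqref{L2} holds on $\A$. Summing it and interpolating, we
obtain for $x\in\A$
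\begin{equation}\label{easy}
\|Hx\|_2^2=\sum_n(2n+1)\|P_nx\|_2^2,\qquad
\|Q_kHx\|_p\le2\|x\|_p\quad(2\le p\le\infty).
\end{equation}

The next identity reflects the fact that every triangle in a tree is a tripod. For
$z\in\W_l$, $w\in\W_n$ and $y\in\W_m$, the two legs along $w$ have lengths
\begin{equation}\label{legs}
a=\tfrac12(n+m-l),\qquad b=\tfrac12(l+n-m).
\end{equation}

\begin{lemma}\label{tripod}
Let $z,w,y\in\A$ with $Hw,Hy\in L_2(\cN)$. Then $\tau(zwy)=\Tr(Hz\,Hw\,Hy)$. For
homogeneous $z,w,y$, the number $\Tr(Hz\,Q_j\,Hw\,Q_k\,Hy)$ vanishes unless $j=[b]$ and
$k=[a]$.
\end{lemma}

\begin{proof}
Let $z,w,y$ be words and expand the trace. A term vanishes unless adjacent pieces have
equal lengths. This determines the three cuts and proves the last assertion. If $l,n,m$
violate the triangle inequality, both sides vanish. Otherwise we use
$\tau(zwy)=\tau(z\pi_a(w,y))$.

If $a$ is an integer, the remaining term comes from $\cN_0$. With $z=z'z''$, $w=w'w''$
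and $y=y'y''$, it is
$$\tau\big(\E(y''z')\,\E(z''w')\,\E(w''y')\big).$$
If $w'y''$ is reduced, this equals $\tau(zw'\E(w''y')y'')=\tau(z\pi_a(w,y))$. If not,
then $\pi_a(w,y)=0$, and the term vanishes too, because $z'z''$ is reduced.

If $a$ is not an integer, the cuts fall on letters: $z=z'\alpha z''$, $w=w'\beta w''$
and $y=y'\gamma y''$. Both sides vanish unless $\alpha,\beta,\gamma$ come from the same
$\A_i$. In that case $\pi_a(w,y)=w'(\beta\,\E(w''y')\gamma)^\circ y''$, and both sides
equal
$$\tau\big(\E(y''z')\,\alpha\,\E(z''w')\,\beta\,\E(w''y')\,\gamma\big).$$

Finally, when two of the three factors lie in $L_2(\cN)$, both sides are normal in the
third variable. So the identity extends from $\W$ to $\A$ in $y$, then in $w$, then in
$z$.
\end{proof}

We shall use the theorem of Potapov and Sukochev \cite{PS} (see also \cite{CMPS}). If
$f$ is Lipschitz and $u,v$ are self-adjoint elements of a semifinite von Neumann algebra
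with $u-v\in L_p$, $1<p<\infty$, then
$\|f(u)-f(v)\|_p\les\|f\|_{\rm Lip}\|u-v\|_p$.

\begin{lemma}\label{lip}
Let $2\le p<\infty$ and $x=x^*\in\W$. If $f:\R\to\mathbb C$ is Lipschitz and $f(0)=0$,
then $\|Hf(x)\|_p\les\|f\|_{\rm Lip}\|Hx\|_p$.
\end{lemma}

\begin{proof}
Let $\mathcal D(X)=\sum_i\rho_iX\rho_i$, a contraction on $L_p(\cN_0)$. It fixes
$f(\mathcal Dx)=f(x-H_0x)$, so
$$H_0f(x)=(\Id-\mathcal D)\big(f(x)-f(x-H_0x)\big).$$
For $i\in I$, put $x_i=\rho_ix\rho_i+\rho_i^\perp x\rho_i^\perp$. Since
$f(x-H_ix)=\iota_i(\rho_i^\perp f(x_i)\rho_i^\perp)$, we have
$$H_if(x)=f(x)-f(x-H_ix)+\iota_i\big(\rho_i^\perp(f(x_i)-f(x))\rho_i^\perp\big).$$
Moreover, $x-x_i=\rho_iH_0(x)+H_0(x)\rho_i$ and
$\sum_i\|\rho_iH_0x\|_p^p\le\|H_0x\|_p^p$. It remains to apply the Potapov--Sukochev
theorem to each difference.
\end{proof}

\begin{thm}\label{sobolev}
Let $2<p<\infty$ and $\delta=\max\{0,1-\frac3p\}$. For $x\in\W$,
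$$\|x\|_p^{1+\delta}\les\|Hx\|_p\,\big(\|x\|_p+\|Nx\|_p\big)^{\delta}.$$
\end{thm}

\begin{proof}
Passing to $2\times2$ matrices, we may assume that $x=x^*$ and $\|x\|_p=1$. Put
$F(\zeta)=H(|x|^\zeta)$ for ${\rm Re}\,\zeta\ge0$, with $0^\zeta=0$. By Lemmas
\ref{Hform} and \ref{lip},
$$\|F(it)\|_\infty\le2,\qquad\|F(1+it)\|_p\les(1+|t|)\|Hx\|_p .$$
Below we apply the three lines theorem to $e^{\zeta^2}F(\zeta)$.

If $p\le3$, it gives $\|F(p-2)\|_{p/(p-2)}\les\|Hx\|_p^{p-2}$. By Lemma \ref{tripod},
$$1=\tau(|x|^{p-2}x\,x)=\Tr\big(F(p-2)\,Hx\,Hx\big)\les\|Hx\|_p^p .$$

Let $p>3$ and $\Lambda=1+\|Nx\|_p$. On the line ${\rm Re}\,\zeta=p/2$ we use the
Stroock--Varopoulos argument. Since $r^N$ is positive, unital and symmetric, there is a
symmetric probability measure $\mu_r$ on $\R^2$ such that, for continuous $f$ and $g$,
$$\tau\big(g(x)(1-r^N)f(x)\big)=\frac12\iint(g(u)-g(v))(f(u)-f(v))\,d\mu_r(u,v).$$
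By the Cauchy--Schwarz inequality,
$$\big||u|^\zeta-|v|^\zeta\big|^2\le|\zeta|^2(u-v)\big(u|u|^{p-2}-v|v|^{p-2}\big).$$
Integrate this, divide by $1-r$ and let $r\to1$. We get
$$\sum_nn\big\|P_n|x|^\zeta\big\|_2^2\le|\zeta|^2\,\tau\big(x|x|^{p-2}Nx\big)
\le|\zeta|^2\|Nx\|_p .$$
By \eqref{easy}, $\|F(\frac p2+it)\|_2\les(1+|t|)\Lambda^{1/2}$. Define $\eta$ by
$\frac p3=1-\eta+\eta\frac p2$. We have $F(p/3)\in L_2(\cN)$ by Lemma \ref{lip}, since
$|u|^{p/3}$ is Lipschitz on the spectrum of $x$. Lemma \ref{tripod} and the three lines
theorem now give
$$1=\Tr\big(F(p/3)^3\big)^{1/3}\le\|F(p/3)\|_3\les\|Hx\|_p^{1-\eta}\Lambda^{\eta/2}.$$
This is the assertion, because $\frac{\eta}{2(1-\eta)}=1-\frac3p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multipliers on amalgamated free products}\label{amal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

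In this section $d\ge1$ is an integer and $r=e^{-1/d}$.

\subsection{An intermediate result}
We first show that the cuts $C_d$ are bounded uniformly in $d$. The method, a Cotlar
identity modulo $\B$ followed by a doubling of the exponent, is that of \cite{MR}.

\begin{lemma}\label{cotlar}
For $x,y\in\W$,
$$(\Id-\E)\Big[C_d(x)R_d(y)-C_d\big(xR_d(y)\big)-R_d\big(C_d(x)y\big)+C_dR_d(xy)\Big]=0.$$
\end{lemma}

\begin{proof}
Let $x\in\W_n$ and $y\in\W_m$. The components of length $n+m-2d-2c$ of the four terms are
$$\pi_c(C_dx,R_dy),\quad C_d\pi_c(x,R_dy),\quad R_d\pi_c(C_dx,y),\quad R_dC_d\pi_c(x,y).$$
If this length is positive, then $n-c>d$ or $m-c>d$. In the first case, Lemma
\ref{prod} ii) shows that the first two agree and that the last two agree. The second
case is symmetric.
\end{proof}

\begin{thm}\label{cut}
For $2\le p<\infty$ and $x\in\W$, we have $\|C_dx\|_p+\|R_dx\|_p\les\|x\|_p$.
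\end{thm}

\begin{proof}
Let $\gamma_p$ be the supremum of the $L_p$-norms of $C_d$ over all $d$ and $\A$. Clearly
$\gamma_2\le1$. By \eqref{blocks} and \eqref{easy},
$\|\E[C_d(x)C_d(x)^*]\|_p\le4\|x\|_{2p}^2$. Lemma \ref{cotlar} with $y=x^*$ then yields
$$\|C_dx\|_{2p}^2\le4\|x\|_{2p}^2+4\gamma_p\|x\|_{2p}\|C_dx\|_{2p}
+2\gamma_p^2\|x\|_{2p}^2 .$$
So $\gamma_{2p}$ is finite if $\gamma_p$ is. We conclude by iteration and interpolation.
\end{proof}

\subsection{A length reduction formula}
The formula of \cite[Section 4.2]{MRX} removes one letter. The following one removes $d$
letters at a cost that does not depend on $d$.

\begin{thm}\label{red}
For $2<p<\infty$ and $y\in\W$,
\begin{equation}\label{redp}
\|y\|_p\simeq\|C_dy\|_p+\big\|r^N(yy^*)\big\|_{p/2}^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{red4}
\|y\|_4\les\|C_dy\|_4+d^{1/2}\Big(\sum_{k<d}\|Q_kHy\|_4^4\Big)^{1/4}.
\end{equation}
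\end{thm}

\begin{proof}
By Theorem \ref{cut}, only the upper bounds for $\|y\|_p$ need a proof.

\emph{The case $2<p\le4$.} Let $q\in[2,\infty)$ be conjugate to $p/2$, and consider
$$\Lambda(z,w,y)=\tau\big(zR_d(w)C_d(y)\big)+\tau\big(R_d(z)C_d(w)y\big)
-\tau\big(R_d(z)\,C_dR_d(w)\,C_d(y)\big).$$
By Theorem \ref{cut}, $|\Lambda(y^*,w,y)|\les\|w\|_q\|y\|_p\|C_dy\|_p$. Let $z,w,y$ be
homogeneous, with $a,b$ as in \eqref{legs}. By Lemma \ref{prod} i), the first two terms
are $1_{a\ge d}\,\tau(zwy)$ and $1_{b\ge d}\,\tau(zwy)$. The triple $(z,R_dw,C_dy)$ has
the same $b$, so the third term is $1_{b\ge d}$ times the first. Hence
\begin{equation}\label{dual}
\tau(zwy)-\Lambda(z,w,y)=1_{a<d}\,1_{b<d}\,\tau(zwy).
\end{equation}
This vanishes if $w$ has length $a+b\ge2d$. Let $V=\phi(N/d)$, where
$\phi\in C_c^\infty(\R)$ equals $1$ on $[0,2]$. For all $w,y\in\W$ we get
$$\tau(y^*wy)=\Lambda(y^*,w-Vw,y)+\tau\big(w\,V(yy^*)\big).$$
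Lemma \ref{rad}, applied to $\phi$ and to $e^t\phi(t)$, gives $\|Vw\|_q\les\|w\|_q$ and
$\|V(yy^*)\|_{p/2}\les\|r^N(yy^*)\|_{p/2}$. Taking the supremum over $\|w\|_q\le1$, we
obtain
$$\|y\|_p^2\les\|y\|_p\|C_dy\|_p+\|r^N(yy^*)\|_{p/2},$$
and \eqref{redp} follows.

For \eqref{red4}, put $Q=\sum_{k<d}Q_k$. By \eqref{dual} and Lemma \ref{tripod},
$$\tau(y^*wy)=\Lambda(y^*,w,y)+\Tr\big(H(y)^*QH(w)QH(y)\big).$$
It suffices to note that $\|QHw\|_2\le2\sqrt d\,\|w\|_2$ and that
$$\|QHy\|_4^2\le\sum_{k<d}\|Q_kHy\|_4^2\le\sqrt d\,\Big(\sum_{k<d}\|Q_kHy\|_4^4\Big)^{1/2}.$$

\emph{From $q$ to $p=2q$.} Assume \eqref{redp} for some $q>2$, and let $w=yy^*$. We
apply it to $w$ and then to $(C_dw)^*$:
$$\|w\|_q\les\|R_dC_dw\|_q+\big\|r^N(|C_dw|^2)\big\|_{q/2}^{1/2}
+\|r^N(w^2)\|_{q/2}^{1/2}.$$
The summation by parts that gave \eqref{abel}, started at $c=d$, shows that
$$r^N(|C_dw|^2)=|r^NC_dw|^2+\sum_{c>d}\omega_c(r)|r^NC_cw|^2
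\le e^2|C_d(r^Nw)|^2+r^N(w^2).$$
Next, $\E R_dC_dw=e^2\,\E R_dC_d(r^Nw)$, and
$\|(\Id-\E)R_dC_dw\|_q\les\|y\|_p\|C_dy\|_p$ by Lemma \ref{cotlar} and Theorem
\ref{cut}. Using Theorem \ref{cut} once more, we obtain
\begin{equation}\label{step}
\|y\|_p^2\les\|y\|_p\|C_dy\|_p+\|r^Nw\|_q+\|r^N(w^2)\|_{q/2}^{1/2}.
\end{equation}
We treat the last term as in \cite{JX1}. Complete positivity gives
$\|r^N(w^{1+it})\|_q\le\|r^Nw\|_q$, and clearly $\|r^N(w^{q+it})\|_1\le\|w\|_q^q$. With
$\eta=\frac1{q-1}<1$, the three lines theorem yields
$$\|r^N(w^2)\|_{q/2}^{1/2}\le\|r^Nw\|_q^{(1-\eta)/2}\,\|y\|_p^{1+\eta}.$$
Together with \eqref{step}, this proves \eqref{redp} for $p$.
\end{proof}

Combining this formula with the Sobolev inequality, we reach the principal estimate.

\begin{thm}\label{key}
For $2<p<\infty$ and $y\in\W$,
$$\|C_dy\|_p+\sup_{k\ge0}\|Q_kHy\|_p\les\|y\|_p
\les\|C_dy\|_p+d^{\kappa}\sup_{k\ge0}\|Q_kHy\|_p .$$
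\end{thm}

\begin{proof}
The first inequality is Theorem \ref{cut} together with \eqref{easy}. For the second, we
apply Theorem \ref{sobolev} to $x=\Theta_ry$. This row is obtained from
$r^{N/2}\Theta_{\sqrt r}\,y$ by multiplication with a diagonal scalar matrix of norm at
most $2$. So \eqref{theta} and Lemma \ref{rad} give
\begin{equation}\label{bern}
\|x\|_p+\|Nx\|_p\les d\,\|y\|_p .
\end{equation}

To estimate $Hx$, fix $k$. Let $X_i$ and $Y_i$ be the components of $Q_kHx$ and $Q_kHy$
in $\cN_i$. We claim that
\begin{equation}\label{XY}
X_0X_0^*=r^{2k}Y_0Y_0^*+(1-r)r^{2k-1}\sum_{i\in I}\rho_iY_0Y_0^*\rho_i,\qquad
X_iX_i^*=r^{2k+1}Y_iY_i^*\quad(i\in I).
\end{equation}
Words of different lengths give no cross terms on either side, so let $y\in\W_n$ with
$n\ge k$. Then $X_iX_i^*$ is the sum over $c$ of the components of $Z_cZ_c^*$, where
$Z_c=Q_kH(R_cy)$. The weight is $r^{2n}$ for $c=0$ and $(1-r)r^{2(n-c)}$ for $c>0$.

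In $Z_cZ_c^*$, the letters to the right of $e_0$ or $e_i$ are paired through $\E$,
whether or not $R_c$ has removed them. So the $\cN_0$-component is $Y_0Y_0^*$ for
$c\le n-k$, and the $\cN_i$-component is $Y_iY_i^*$ for $c<n-k$. The corresponding
weights add up to $r^{2k}$ and $r^{2k+1}$. For $c=n-k+\frac12$, the matrix unit in $R_c$
records the algebra of the $k$-th letter, which produces $\sum_i\rho_iY_0Y_0^*\rho_i$.
All other components vanish. This proves \eqref{XY}, whence
$$\|Hx\|_p^2\le\sum_k\|Q_kHx\|_p^2\le\sum_kr^{2k-1}\|Q_kHy\|_p^2
\les d\,\sup_k\|Q_kHy\|_p^2 .$$

By \eqref{redp} and \eqref{theta}, either $\|y\|_p\les\|C_dy\|_p$ or
$\|y\|_p\les\|x\|_p$. In the latter case, Theorem \ref{sobolev} and \eqref{bern} give
$\|y\|_p\les d^{\frac12+\delta}\sup_k\|Q_kHy\|_p$. Finally, $\frac12+\delta=\kappa$.
\end{proof}

\subsection{Maps of the first $d$ letters}

\begin{proof}[Proof of the estimate in Theorem \ref{main3}]
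A bimodular $L_2$-contraction $T$ satisfies $\E(T(a)^*T(a))\le\E(a^*a)$ and
$\E(T(a)T(a)^*)\le\E(aa^*)$, also for matrices. By induction on the length, applying
such maps to the letters of a family of words decreases both of its Gram matrices (see
\cite[Section 3]{MRX}). In particular, $T^{Ld}$ is a contraction on $L_2(\A)$.

Let $p>2$, $x\in\W$ and $y=T^{Ld}x$. Express $\|C_dy\|_p$ and the terms of
\eqref{blocks} by means of \eqref{gram}. In passing from $x$ to $y$, the Gram matrices
decrease. The middle matrix is unchanged, except in the $i$-th term of \eqref{blocks},
where the single bimodular map $T_{k+1,i}$ acts on it. Therefore
$$\|C_dy\|_p\le\|C_dx\|_p,\qquad\|Q_kHy\|_p\le L\,\|Q_kHx\|_p,$$
and Theorem \ref{key} gives $\|y\|_p\les Ld^\kappa\|x\|_p$.

The letters $b$ of $y$ may be unbounded, so this use of Theorem \ref{key} needs a
justification. Replace each $b$ by $b_t=(b\,1_{[0,t]}(|b|))^\circ$, and call the result
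$y_t\in\W$. Then $b_t\to b$ in $L_p$, $\E(b_t^*b_t)\le\E(b^*b)$ and
$\E(b_tb_t^*)\le\E(bb^*)$. So the Gram matrices converge boundedly and strongly, the
middle matrices converge in $L_p$, and $y_t\to y$ in $L_2$. Hence the upper estimate of
Theorem \ref{key} passes from $y_t$ to $y$.

For $p<2$ we use duality. The adjoint of $T^{Ld}$ is the map associated with the
$(\Id-\E)T_{j,i}^*$. These are $L_2$-contractions of cb-norm at most $2L$ on $L_{p'}$.
\end{proof}

\begin{rk}
If the $T_{j,i}$ are trace preserving automorphisms fixing $\B$, we may interpolate
between $p=2$ and $p=3$, and obtain $d^{3\theta}$ for all $p$. By Section
\ref{lowerd}, this is the exact order of the constant in \cite[Theorem 1.2]{MRX}.
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multipliers on free products of groups}\label{groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

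In this section all Fourier coefficients are matrices, and $\E=\Id\ot\tau$.

\subsection{A characterization}
Let $\G$ be a discrete group, $\G_\infty=\G^{*\mathbb N}$ and $m:\G^d\to\mathbb C$. For
a reduced word $g=g_1\cdots g_n$, put $M_m\lambda(g)=m(g_1,\dots,g_d)\lambda(g)$, with
$g_l=e$ for $l>n$. For $1\le j\le d$, consider the mixed Schur--Fourier multiplier
$$\Sigma_j:\ e_{u,v}\ot\lambda(g)\longmapsto m(u,g,v)\,e_{u,v}\ot\lambda(g).$$
Here $u\in\G^{j-1}$, $g\in\G\setminus\{e\}$ and $v\in\G^{d-j}$, and we admit only strings
$(u,g,v)$ in which $e$ is never followed by another element. The map $\Sigma_j$ acts on
the span of these elements in $S_p(L_p(\wh\G))$. Put
$$\nu_p(m)=\max\big\{|m(e,\dots,e)|,\ \|\Sigma_1\|_\cb,\dots,\|\Sigma_d\|_\cb\big\}.$$

\begin{thm}\label{char}
For $1<p<\infty$,
$$\nu_p(m)\le\|M_m\|_{\cb(L_p(\wh\G_\infty))}\les d^\kappa\,\nu_p(m)
\le d^\kappa\,\|T_m\|_{\cb(L_p(\wh{\G^d}))}.$$
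\end{thm}

\begin{proof}
Place the $l$-th entry of $(u,g,v)$ in the $l$-th copy of $\G$, either in $\G_\infty$ or
in $\G^d$. The map $e_{u,v}\ot\lambda(g)\mapsto e_{u,v}\ot\lambda(ugv)$ is a two-sided
multiplication by unitaries, and it intertwines $\Sigma_j$ with $M_m$ or with $T_m$.
This gives the two outer inequalities.

For the middle one, note that $|m|\le\nu_p(m)$ on admitted strings, which settles $p=2$.
Since $\nu_{p'}(\overline m)\le2\nu_p(m)$, we may assume $p>2$. By Theorem \ref{key}, it
suffices to show that $M_m$ multiplies $\|C_dx\|_p$ and each norm in \eqref{blocks} by
at most $\nu_p(m)$. These are norms of matrices indexed by reduced words.

On $C_dx$, on both terms for $k\ge d$, and on the first term for $k=0$, $M_m$ acts as a
multiplication by a diagonal matrix. On the $i$-th term for $k<d$, it acts as
$\Sigma_{k+1}$ with repeated rows and columns, that is, as a restriction of
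$\Id\ot\Sigma_{k+1}$. On the first term for $1\le k<d$, it acts in the same way as the
Schur multiplier $[m(u,g,v)]_{(u,g),v}$. The latter is the restriction of
$\Id\ot\Sigma_k$ to the span of the $e_{g,1}\ot e_{u,v}\ot\lambda(g)$.
\end{proof}

\subsection{Decoupling and the proof of Theorem \ref{main1}}
Theorem \ref{char} gives the estimate of Theorem \ref{main1} for $p\ge3$. We cannot
interpolate it, since $T_m$ is only assumed bounded for one $p$. Instead we factor $M_m$
through $T_m$ by maps that do not depend on $m$, and we interpolate those.

Let $K$ be a free group, $G=K*\la s\ra$ and $l\ge2$. Put
$\Omega=\{h_1sh_2s\cdots sh_l:\ h_j\in K\}$.

\begin{lemma}\label{proj}
The projection $\Pi$ onto the span of $\lambda(\Omega)$ is completely bounded on
$L_4(\wh G)$, with an absolute bound.
\end{lemma}

\begin{proof}
We use the orders of Dicks and \v Suni\'c \cite{DS}. Consider the tree with vertex set
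$G/K$ and, for each $g\in G$, an edge from $gK$ to $gsK$. The group $K$ acts freely and
transitively on the incoming edges at the vertex $K$, and also on the outgoing ones.
Order each of these two sets by a fixed left order of $K$ or by its reverse, and put the
incoming edges first. Transporting by $G$, we get four invariant ways of ordering the
edges at every vertex.

For a geodesic from $v$ to $v'$, let $\phi(v,v')$ be the sum of the following signs. Each
edge counts $+1$ if it is traversed forwards and $-1$ otherwise. Each inner vertex counts
$-1$ if the exit edge is larger than the entry edge and $+1$ otherwise. Then $\phi$ is
invariant, antisymmetric, and odd for $v\ne v'$. Around a triangle everything cancels
except at the center, so $|\phi(v,v')+\phi(v',v'')+\phi(v'',v)|\le1$. Hence $\phi>0$
defines an invariant total order on $G/K$. Refined by the order of $K$, it gives a left
order on $G$.

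The sign function of a left order is a completely bounded $L_4$-multiplier with an
absolute bound \cite{Ra,GPX}. So the same holds for $\psi=2\sigma-1$, where $\sigma$ is
the average of our four sign functions. On $\Omega$ we have $\phi(K,gK)=1$, so $\psi=1$.
If $g\in\Omega\Omega^{-1}\Omega\setminus\Omega$, then the geodesic from $K$ to $gK$ runs
forwards, backwards and forwards again. All three parts are nonempty, because the total
exponent of $s$ is $l-1$. Then $\phi(K,gK)=1\pm1\pm1$, and the four orders give the four
choices of signs. Thus $\sigma(g)=\frac12$ and $\psi(g)=0$. For $y=\Pi\xi$ it follows
that
$$\|y\|_4^4=\la T_\psi\xi,\,yy^*y\ra\les\|\xi\|_4\|y\|_4^3 .\qedhere$$
\end{proof}

For a finitely supported $f$ on $K^n$, define
$$D_jf=\sum_hf(h)\ot e_{h_{<j},h_{>j}}\ot\lambda(h_j),\qquad
X_jf=\sum_hf(h)\ot e_{h_{\le j},h_{>j}}.$$
Then $\E(D_jf\,(D_jf)^*)=X_{j-1}f\,(X_{j-1}f)^*$ and $\E|D_jf|^2=|X_jf|^2$. Fix
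$t\in K\setminus\{e\}$, and let $\beta=(1+\lambda(t))/\sqrt2$. The map
$$Jf=\sum_hf(h)\ot\lambda(h_1s)\,\beta\,\lambda(sh_2s)\,\beta\cdots\beta\,\lambda(sh_n)$$
is an isometry from $\ell_2(K^n)$ into $L_2(\wh G)$. The insertion of non-unitary
factors is suggested by the strong Haagerup inequalities of \cite{KS,dlS}.

\begin{lemma}\label{dec}
With constants independent of $n\ge2$,
$$\|Jf\|_4^4\les\sum_{k=1}^n\|D_kf\|_4^4,\qquad
\sum_{k=1}^n\|D_kJ^*\xi\|_4^4\les\|\xi\|_4^4 .$$
\end{lemma}

\begin{proof}
Take $l=2n-1$. By Lemma \ref{proj}, we may assume that
$\xi=\sum_{h\in K^l}F(h)\ot\lambda(h_1s\cdots sh_l)$. Write $D_j=D_jF$, $X_j=X_jF$ and
$$\delta_j=\|(\Id-\E)(D_jD_j^*)\|_2^2=\|D_j\|_4^4-\|X_{j-1}\|_4^4 .$$
In $\xi\xi^*$, group the pairs $(h,h')$ according to the last $j$ with $h_j\ne h_j'$.
The resulting element of $G$ determines $j$, $h_{<j}$, $h'_{<j}$ and $h_jh_j'^{-1}$. By
orthogonality,
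\begin{equation}\label{pyth}
\|\xi\|_4^4=\|D_1\|_4^4+\sum_{j=2}^l\delta_j .
\end{equation}
If $\xi=Jf$, then $\|D_{2k-1}\|_4=\|D_kf\|_4$ and
$\|D_{2k}\|_4=\|\beta\|_4\|X_kf\|_4\le\|\beta\|_4\|D_kf\|_4$. This gives the first
inequality.

For the second, let $D_j'$ and $X_j'$ be obtained from $D_j$ and $X_j$ by pairing each
even-numbered row variable with the coefficients of $\beta$. This is a left
multiplication by a scalar contraction, so
$$\|D_j'\|_4^4\le\|X_{j-1}'\|_4^4+\delta_j .$$
For odd $j$, we have $\|X_j'\|_4\le\|D_j'\|_4$. For even $j$, we have
$X_j'=\E(\beta^*D_j')$, so $\|X_j'\|_4^4\le\gamma\|D_j'\|_4^4$ with
$\gamma=\|\beta\|_{4/3}^4<1$. Hence
$$\|D_{2k+1}'\|_4^4\le\gamma\|D_{2k-1}'\|_4^4+\delta_{2k}+\delta_{2k+1}.$$
Summing and using \eqref{pyth}, we get
$(1-\gamma)\sum_k\|D_{2k-1}'\|_4^4\le\|\xi\|_4^4$. Finally, $D_kJ^*\xi$ is the product
of $D_{2k-1}'$ with a scalar contraction on the right.
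\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{main1}]
By Theorem \ref{char} and duality, we may assume $2\le p\le4$. Let $n=d+1$, and let $K$
be the free product of $\la t\ra$ and $n$ copies of $\F_\infty$. Write $g\in\F_\infty$
as a reduced product $g=a_1a_2\cdots$ of powers of generators, padded with $e$. We encode
$g$ by $(a_1,\dots,a_d,g_{>d})\in K^n$, placing the $k$-th entry in the $k$-th copy.
This defines an isometry $U:L_2(\wh\F_\infty)\to\ell_2(K^n)$. Put $\Delta=JU$. We claim
that
\begin{equation}\label{Delta}
\|\Delta x\|_4\les d^{1/4}\|x\|_4,\qquad\|\Delta^*\xi\|_4\les d^{1/2}\|\xi\|_4 .
\end{equation}

For the first bound it suffices, by Lemma \ref{dec}, to show that
$\|D_kUx\|_4\les\|x\|_4$. The words of length less than $k-1$ contribute a column of
Fourier coefficients of $x$, whose norm is at most $\|x\|_4$. Let $z$ be the rest of
$D_kUx$. If $k=d+1$, then $z=C_dx$, and Theorem \ref{cut} applies. If $k\le d$, then $z$
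is a matrix over $\W_0+\W_1$. By \eqref{blocks}, $\|Q_0Hz\|_4=\|Q_{k-1}Hx\|_4$ and
$\|Q_1Hz\|_4\le\|Q_kHx\|_4$. Theorem \ref{key}, with $2$ in place of $d$, gives
$\|z\|_4\les\|x\|_4$.

For the second bound, let $f=J^*\xi$ and $y=U^*f$. Let $z_k$ be the conditional
expectation of $D_kf$ onto the $k$-th copy of $\F_\infty$. The matrices in
\eqref{blocks} for $Q_{k-1}Hy$ are obtained from those for $Q_0Hz_k$ by deleting rows
and columns. In the first term one must also erase the entries $(u,v)$ where $u$ ends
and $v$ begins with the same generator, and these form a block diagonal. Likewise,
$C_{d+1}y$ is obtained from $C_1z_{d+1}$ by deleting rows. By \eqref{easy} and Theorem
\ref{cut},
$$\|Q_{k-1}Hy\|_4\les\|D_kf\|_4\quad(k\le d+1),\qquad
\|C_{d+1}y\|_4\les\|D_{d+1}f\|_4 .$$
Now \eqref{red4}, with $d+1$ in place of $d$, and Lemma \ref{dec} complete the proof of
\eqref{Delta}.

Interpolating \eqref{Delta} with $L_2$, we get $\|\Delta\|_\cb\les d^{\theta}$ and
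$\|\Delta^*\|_\cb\les d^{2\theta}$ on $L_p$. Let $\chi:G\to\Z^d$ be the homomorphism that
sends the generators of the $k$-th copy of $\F_\infty$ to the $k$-th basis vector for
$k\le d$, and all other generators to $0$. Then
$$M_m=\Delta^*\,T_{m\circ\chi}\,\Delta .$$
The trace preserving embedding $\lambda(h)\mapsto z^{\chi(h)}\ot\lambda(h)$ intertwines
$T_{m\circ\chi}$ with $T_m\ot\Id_{L_p(\wh G)}$. As $G$ is residually finite, the
$L_p$-norms of polynomials on $G$ are limits of their norms in finite quotients. So
$\|T_{m\circ\chi}\|_\cb\le\|T_m\|_\cb$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The gain comes from the fact that each $\Sigma_j$ can be handled from its shorter side.
Call a family of maps \emph{row bounded} on $L_p$ if
$$\Big\|\sum_v(T_vf_v)(T_vf_v)^*\Big\|_{p/2}\les\Big\|\sum_vf_vf_v^*\Big\|_{p/2}$$
for all choices of $T_v$ in the family. \emph{Column bounded} is defined symmetrically.

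\begin{lemma}\label{rowb}
Let $2\le p<\infty$ and $s>j\theta$. Consider the multipliers on $\T^j$ with symbols
$b(t\,\cdot)$, where $t>0$, $\|b\|_{C^s(\R^j)}\le1$ and $b$ is supported in
$\{|\xi|\le4\}$. This family is row and column bounded on $L_p(\T^j;S_p)$.
\end{lemma}

\begin{proof}
Decompose $b=\sum_{\mu\ge0}b_\mu$ dyadically, so that $\check b_\mu$ is supported in
$\{|y|\le2^{\mu+1}\}$ and $\|b_\mu\|_\infty+\|b_\mu\|_2\les2^{-\mu s}$. On $L_2$, the
family of the $b_\mu(t\,\cdot)$ has bound $\les2^{-\mu s}$. By the operator
Cauchy--Schwarz inequality,
$$|T_{b_\mu(t\cdot)}f|^2\le\|\check b_\mu\|_2^2\int_{|y|\le2^{\mu+1}}|f(\cdot-ty)|^2dy
\les2^{\mu(j-2s)}\,\mathsf h_{(2^\mu t)^2}(|f|^2),$$
where $(\mathsf h_u)$ is the heat semigroup. The dual form of the maximal inequality of
\cite{JX2} states that $\|\sum_v\mathsf h_{u_v}F_v\|_{q/2}\les\|\sum_vF_v\|_{q/2}$ for
$F_v\ge0$ and $2\le q<\infty$. So on $L_q$ the bound is $\les2^{\mu(j/2-s)}$. For $q$
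large, interpolation gives bounds on $L_p$ that are summable in $\mu$.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorem \ref{main2}]
By duality let $p\ge2$, and let $\|m\|_{(s)}\le1$. By Theorem \ref{char}, we must bound
each $\Sigma_j$. Exchanging rows and columns if necessary, we may assume
$j\le\lceil d/2\rceil$, so that $s>j\theta$. Multiply the row $u\in\Z^{j-1}$ by the
character $z^u$ of $\T^{j-1}$. The columns become functions $f_v\in L_p(\T^j;S_p)$, and
$\Sigma_j$ acts on $f_v$ by the symbol $m(\cdot,v)$. Thus it suffices to show that these
symbols, $v\in\Z^{d-j}$, form a row bounded family.

Let $\phi\in C_c^\infty(\R^j)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and put
$\psi=\phi-\phi(2\,\cdot)$. The vector-valued multiplier theorem \cite{Zi} and the
noncommutative Khintchine inequality give the Littlewood--Paley inequality: for $f$ of
mean zero, $\|f\|_p$ is equivalent to the sum of the row and column norms of
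$(T_{\psi(2^{-l}\cdot)}f)_l$. With Lemma \ref{rowb}, this shows that $m(\cdot,0)$ is a
completely bounded multiplier. For $v\ne0$, write
\begin{align*}
m(\xi,v)={}&m(\xi,0)\big(1-\phi(\xi/|v|)\big)+m(\xi,v)\phi(\xi/|v|)\\
&+\sum_{l\ge1}\big(m(\xi,v)-m(\xi,0)\big)\psi\big(2^{-l}\xi/|v|\big).
\end{align*}
The first two terms give row bounded families by Lemma \ref{rowb}. After dilation by
$2^l|v|$, the $l$-th term of the sum has $C^s$-norm $\les1$ and supremum
$\les2^{-l\min(s,1)}$. So its $C^{s'}$-norm decays geometrically in $l$ for
$j\theta<s'<s$. Lemma \ref{rowb} applies again, and $M_m$ is completely bounded.

Now assume \eqref{HM} with $\ell=\lceil d/4\rceil$. By \cite[Lemma 4.5.1]{RT}, there is
a Schwartz function $\Phi$ with $\Phi|_{\Z^d}=\delta_0$ such that every derivative
$\partial^\alpha\Phi$ is a difference of order $\alpha$ of a Schwartz function. Summation
by parts shows that the extension $\sum_km(k)\Phi(\cdot-k)$ has finite norm
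$\|\cdot\|_{(\ell)}$. Since $\ell\ge\frac12\lceil d/2\rceil>\lceil d/2\rceil\theta$, the
first part applies for every $1<p<\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Optimality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove here the remaining assertions of Theorems \ref{main1}--\ref{main3}. By duality,
we assume $p>2$. Let $(\e_j)$ be the Rudin--Shapiro signs, so that
$|\sum_{j\le n}\e_jz^j|\les\sqrt n$ on $\T$.

\subsection{Growth in $d$}\label{lowerd}
As in \cite{BF,GPPW,Ar}, we test on radial elements. We may assume $D=[d/4]\ge1$. Let
$\B=\mathbb C$ and $\A_1=\A_2=\A_3=L_\infty(\T)$. For a real centered function $a$, let
$a_i$ be its copy in $\A_i$, and put
$$v_n(a)=2^{-n/2}\sum_{i_1\ne\cdots\ne i_n}a_{i_1}\cdots a_{i_n}.$$
Consider
$$x(a)=\sum_{j=1}^D\e_j\big(v_{4j}(a)-v_{4j-2}(a)\big),\qquad
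y(a)=\sum_{j=1}^{2D}v_{2j}(a).$$
Choose signs $z_1,\dots,z_d$ such that $z_1\cdots z_n$ is the coefficient of $v_n$ in
$x$ for every even $n\le4D$.

Suppose that $a^2=1+\sqrt2\gamma a$ with $\gamma\in\{0,\frac12\}$, and let
$t=v_1-\gamma$. Then $tv_1=v_2+\frac32$, and $tv_n=v_{n+1}+v_{n-1}$ for $n\ge2$. Hence
$$v_n=U_n(t)+\gamma U_{n-1}(t)-\tfrac12U_{n-2}(t),\qquad
U_n(2\cos\vartheta)=\frac{\sin(n+1)\vartheta}{\sin\vartheta}.$$
At a real point $t=\mu+\mu^{-1}$ with $|\mu|>1$, this grows exponentially, because
$1+\gamma\mu^{-1}-\frac12\mu^{-2}>0$. As $\|v_n\|_2^2=\frac32$, we must have
$\|t\|_\infty\le2$, and we write $t=2\cos\vartheta$. For $n\ge3$,
$$v_n-v_{n-2}=2\cos n\vartheta+2\gamma\cos(n-1)\vartheta-\cos(n-2)\vartheta .$$
Therefore
\begin{equation}\label{flat}
\|x(a)\|_\infty\les\sqrt D .
\end{equation}

\emph{The order $d^{3\theta}$.} Take $a(\zeta)={\rm sgn}({\rm Im}\,\zeta)$, so that
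$\gamma=0$, and let $m(k)=z_1^{k_1}\cdots z_d^{k_d}$. All frequencies of $a$ are odd, so
$M_mx(a)=y(a)$. By Kesten's formula \cite{Ke} for the $3$-regular tree, the law of
$\vartheta$ has a density comparable to $\sin^2\vartheta$. Moreover,
$$y(a)=U_{4D}+\frac12\sum_{j=1}^{2D-1}U_{2j}-\frac12\gtrsim D^2\qquad
\text{for }0\le\vartheta\le\frac1{4D+1}.$$
Thus $\|y(a)\|_p\gtrsim D^{2-3/p}$, and \eqref{flat} gives
$\|M_m\|\gtrsim d^{3\theta}$. This $M_m$ is also a map $T^{Ld}$ built from
automorphisms.

\emph{The order $d^{1/2}$.} Let $a$ take the values $\sqrt2$ and $-1/\sqrt2$ with
probabilities $\frac13$ and $\frac23$, so that $\gamma=\frac12$. Then
$\beta=\|a\|_{p'}^{-1}-1>0$. Let $u$ and $\sigma$ be real, centered and orthonormal, with
$|u|=1$, and with $|\sigma|=\eta^{-1/2}$ on a set of measure $\eta$. Put
$\epsilon=\beta\eta^\theta$, with $\eta$ so small that $\epsilon^2\le1/d$, and let
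$$b=\sqrt{1-\epsilon^2}\,u+\epsilon\sigma .$$
Then $\|b\|_2=1$ and $\|b\|_p\le1+\beta$. So the rank one maps
$T_{j,i}(f)=z_j\tau(af)\,b$ are complete contractions on $L_2$ and on $L_p$, and
$T^{Ld}x(a)=y(b)$.

To bound $\|y(b)\|_p$ from below, let $\xi_0=1$. Let $\xi_k$ be the part of $v_k(u)$ with
$i_k\ne1$, which is a unit vector. Put $\xi=\sum_{k<2D}\xi_k$ and $w=\xi\sigma_1\xi^*$.
The elements $\xi_k\sigma_1\xi_l^*$ are orthonormal, so $\|w\|_2=2D$. The support of $w$
has trace at most $\eta$, so $\|w\|_{p'}\le2D\eta^\theta$. On the other hand,
$$\la y(b),w\ra=\frac\epsilon{\sqrt2}\sum_{\substack{k,l<2D\\k+l\text{ odd}}}
(1-\epsilon^2)^{(k+l)/2}\gtrsim\epsilon D^2 .$$
Hence $\|y(b)\|_p\gtrsim\beta D$, and \eqref{flat} gives $\|T^{Ld}\|\gtrsim d^{1/2}$. This
completes the proofs of Theorems \ref{main1} and \ref{main3}.

\subsection{Smoothness}
Let $n=\lceil d/2\rceil$, and let $R$ be a power of $2$. We use symbols equal to $\pm1$
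on $\{R+1,\dots,2R\}^d$ and to $0$ elsewhere on $\Z^d$. Placing a smooth bump at each
point extends such a symbol to $\R^d$ with $\|m\|_{(s)}\les R^s$. The quantity in
\eqref{HM} is $\les R^\ell$.

The Schur multiplier given by a Hadamard matrix $h$ of order $S$ maps $h$, of norm
$S^{1/2+1/p}$, to the matrix of ones, of norm $S$. If $d=2n$, take $m(u,v)=h(u,v)$ with
$S=R^n$. If $d=2n-1$, take $m(u,k,v)=\e_kh(u,v)$ with $S=R^{n-1}$, and test $\Sigma_n$ on
$h\ot\sum_{R<k\le2R}\e_kz^k$. The Dirichlet kernel has norm $\gtrsim R^{1-1/p}$, which
gives a further factor $R^\theta$. In both cases, Theorem \ref{char} yields
$$\|M_m\|_\cb\ge\|\Sigma_n\|_\cb\gtrsim R^{n\theta}.$$
By the closed graph theorem, neither $\|m\|_{(s)}<\infty$ with $s<n\theta$, nor
\eqref{HM} with $\ell<n\theta$, implies the complete boundedness of $M_m$. Finally,
$\lceil d/4\rceil-1<n\theta$ for large $p$. This completes the proof of Theorem
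\ref{main2}.

\end{document}
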